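# Filling-resolved determination of spin-dependent three-body and higher-body interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically how spin-dependent interactions of every body order can be measured in lattice-confined spin-1 gases, and we calculate their strengths. A finite phase cycle of quenches reduces the spin dynamics to exactly one frequency per filling factor. Each $k$-body spin-exchange strength is then an explicit linear combination of these frequencies, with no truncation of the Hamiltonian and no knowledge of the number distribution. We also derive the complete on-site Hamiltonian through third order in the two-body interactions and evaluate it for a sinusoidal lattice. It contains two spin-dependent four-body terms. For sodium, the accepted three-body prediction receives opposing corrections of about $+17\%$ from anharmonicity and $-23\%$ from third-order processes, while moderate anisotropy is negligible.

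---

Virtual excitations to higher bands generate effective multibody interactions between atoms that share a lattice site [1], as several experiments have observed [2–4]. For spinless bosons in a harmonic well, these interactions are known through third order in the scattering length [5], and their universal parts are known at fourth order [6]. A third-order theory also exists for SU($N$)-symmetric fermions [7].

Less is known when collisions change the spin. Mahmud and Tiesinga derived the spin-dependent three-body strength $V_2$ at lowest order in an isotropic harmonic well [8]. Other studies treat three spin-1 atoms in free space [9] or two in a box [10]. Binegar *et al.* recently detected $V_2$ in sodium [11]. They fitted a model truncated at three-body terms, together with the unknown number distribution. They suggested anisotropy as a cause of the remaining disagreement with Ref. [8], and left the detection of higher-body terms open.

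In this Letter, we improve both the measurement scheme and the prediction. We construct a signal that separates the spin-exchange interactions of all body orders exactly. We then obtain the spin-dependent four-body interactions, and $V_2$ beyond the harmonic and lowest-order approximations. Filling-resolved spectra were previously obtained from clock shifts [3,12]. Our signal instead uses spin populations, whose evolution does not depend on the linear Zeeman shift. No new data are reported.

***Proposed Sequence—*** Atoms are loaded into a deep lattice in the $m_F=0$ state, as in Ref. [11]. A fast rotation by $\pi/4$ about $x$, followed by a phase imprint on $m_F=0$, puts every atom in the state

$$|\varphi\rangle=\tfrac12|1\rangle+\tfrac{1}{\sqrt2}e^{i\varphi}|0\rangle+\tfrac12|-1\rangle. \tag{1}$$

The quadratic Zeeman shift $q$ is quenched to zero, for example by microwave dressing [13]. The $m_F=0$ fraction $\rho_0(t,\varphi)$ is measured after a time $t$. If no site holds more than $2L+1$ atoms, we combine $2L$ phases:

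$$Y(t)=\frac1{2L}\sum_{l=1}^{2L}\frac{(-1)^l\rho_0(t,\varphi_l)}{\sin^2\varphi_l},\qquad \varphi_l=\frac{(2l-1)\pi}{4L}. \tag{2}$$

***Model—*** We assume identical isolated sites, and interactions that conserve the atom number $n$ and the total spin $\vec S$. Each value $S=n,n-2,\dots$ occurs once, with energy $E_{n,S}$.

The singlet operator $\hat A=\hat a_0^2-2\hat a_1\hat a_{-1}$ obeys $\hat A^\dagger\hat A=n(n+1)-\vec S^2$ [14]. Define

$$\hat e_l=\frac{(n-2l)!}{n!}\hat A^{\dagger l}\hat A^l,\qquad \hat X=1-\hat e_1=\frac{\vec S^2-2n}{n(n-1)}.$$

Because $\hat A$ removes two atoms without changing $S$, $\hat e_l$ vanishes precisely when $S>n-2l$. These operators therefore form a triangular basis, and every such Hamiltonian has a unique expansion

$$\hat H/h=\sum_{k\ge2}\binom nk\Big[U_0^{(k)}+U_2^{(k)}\hat X+\sum_{2\le l\le k/2}U_{2l}^{(k)}\hat e_l\Big]. \tag{3}$$

The $k=2$ and $k=3$ coefficients are the $U_0,U_2$ and $V_0,V_2$ of Refs. [8,11]. We call the $k=4$ coefficients $W_0,W_2,W_4$.

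***Spin Oscillations—*** Let $\chi_n$ be the fraction of all atoms that occupy sites with filling $n$. For arbitrary coefficients in Eq. (3), and at all times,

$$Y(t)=\sum_{n\ge2}\chi_n\frac{n-1}{2n-1}\sin(2\pi\nu_nt),\qquad h\nu_n=E_{n,n}-E_{n,n-2}. \tag{4}$$

To prove this, write the initial state of a site as $e^{i\varphi\hat n_0}|x\rangle$. Here $|x\rangle$ is fully polarized along $x$, the state studied at nonzero $q$ in Ref. [15]. It has $S=n$ and is an eigenstate of $\hat H$.

Both $\hat H$ and $\hat n_0$ conserve the parity of $n_0$, which equals that of $n-S_z$. Hence $\rho_0$ is a trigonometric polynomial in $2\varphi$ of degree at most $L$. For such polynomials, Riesz's interpolation formula [16] states that Eq. (2) equals $-\partial_\varphi\rho_0$ at $\varphi=0$. Filling $n$ thus contributes

$$-\frac{i\chi_n}{n}\langle x|[\hat n_0(t),\hat n_0]|x\rangle.$$

The state $m_F=0$ is an equal superposition of $m_x=\pm1$. Therefore $\hat n_0|x\rangle=\frac n2|x\rangle+\frac{\sqrt n}2|x'\rangle$, where $|x'\rangle=|n-1,0,1\rangle_x$ up to a sign. This state has $S_x=n-2$, so it contains only $S=n$ and $S=n-2$.

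Lowering $|x\rangle$ twice gives a state proportional to $|n-1,0,1\rangle_x+\sqrt{2n-2}\,|n-2,2,0\rangle_x$. The weight of $S=n-2$ in $|x'\rangle$ is therefore $(2n-2)/(2n-1)$. Only this component survives in the commutator, which equals $2i\,\frac n4\,\frac{2n-2}{2n-1}\sin(2\pi\nu_nt)$. Equation (4) follows.

***Extraction of $k$-body strengths—*** Every $\hat e_l$ with $l\ge2$ vanishes on both levels that define $\nu_n$. Writing $\nu_n=(2n-1)\tilde U_n$, Eq. (3) gives $\binom n2\tilde U_n=\sum_k\binom nkU_2^{(k)}$. Binomial inversion yields

$$U_2^{(k)}=\sum_{n=2}^k(-1)^{k-n}\binom kn\binom n2\frac{\nu_n}{2n-1}. \tag{5}$$

In particular,

$$U_2=\frac{\nu_2}3,\qquad V_2=\frac35\nu_3-\nu_2,\qquad W_2=\frac67\nu_4-\frac{12}5\nu_3+2\nu_2. \tag{6}$$

These relations are exact. The required fillings must be populated, but their populations do not enter.

When two-body interactions dominate, the lines are ordered by $n$ and separated by about $2|U_2|$. By contrast, the lowest gaps considered in Ref. [11] cluster near $3U_2$ and $5U_2$ at small $q$, and their order can change with $q$. Compared with those small-$q$ gaps, the higher-body shift of $\nu_n$ is $2.6$ times larger for $n=7$ and $5$ times larger for $n=8$.

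The cost is additional averaging. The absolute weights in Eq. (2) sum to $2L$, so readout noise grows by that factor for a fixed, optimally divided number of shots. A residual $q$ moves the center of each line by $-2q/(2n-1)$ at first order (see Supplemental Materials (SM)).

***Predicted strengths—*** For weak spin dependence, all $U_2^{(k)}$ follow from the spinless problem. Take a confining well and a bounded pair potential $v(r)+\lambda w(r)\vec F_i\cdot\vec F_j$. Let $\mathcal E_n(\lambda)$ be the ground-state energy of $n$ spinless bosons with potential $v+\lambda w$.

At $\lambda=0$, the spatial ground state is unique, symmetric and gapped. Degenerate perturbation theory splits its spin states by $\lambda\langle w\rangle\binom n2\hat X$. By the Hellmann–Feynman theorem, this equals $\lambda\mathcal E_n'(0)\hat X$. Decomposing $\mathcal E_n/h=\sum_k\binom nk\mathcal U_k$ gives

$$U_2^{(k)}=U_2\,\frac{d\,\mathcal U_k}{d\,\mathcal U_2}+O(\lambda^2), \tag{7}$$

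where the derivative is taken along $\lambda$. This holds for every $k$ and to all orders in $v$. The same reasoning underlies clock-shift sum rules [17].

For arbitrary $y=U_2/U_0$, we take zero-range interactions and expand in $\xi=hU_0/\hbar\omega$, where $\omega$ is the well frequency. Through third order in the interactions, in a well of any shape,

$$\begin{aligned}
V_2/U_2&=-\beta(2+y)\xi+\big[\gamma_3(3+3y+y^2)-\Gamma\big]\xi^2,\\
W_2/U_2&=\gamma_4(3+3y+y^2)\xi^2+W_4/U_2,\\
W_4/U_2&=24y\big[2B+(B-N_1)y\big]\xi^2,
\end{aligned}\tag{8}$$

with

$$\begin{aligned}
\gamma_3&=12C+12T-6N_2-18N_1,\qquad \gamma_4=72B-24N_1,\\
\Gamma&=12y\big[2C+T-N_2-2N_1+(T-N_1)y\big].
\end{aligned}$$

The six numbers $\beta,N_1,N_2,B,T,C$ depend only on the well. The SM defines them and derives Eq. (8).

The $W_4$ term is quadratic in $\vec S^2$, so no filling-dependent $U_2$ can reproduce it. It is small for sodium. For $^7$Li, where $y\approx-1/2$ [10], the harmonic values give $W_4\approx-0.4W_2$.

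***Lattice corrections—*** A cubic lattice of depth $u_L$ and recoil energy $E_R$ has $\hbar\omega=2\sqrt{u_LE_R}$ and anharmonicity $\eta=\sqrt{E_R/u_L}$. The deep-lattice expansions derived in the SM are

$$\beta=1.3442+0.9966\eta+1.1887\eta^2,\qquad \gamma_3=6.322+6.29\eta,\qquad \gamma_4=4.790+6.13\eta. \tag{9}$$

For $|y|\ll1$ we obtain

$$\begin{aligned}
V_2/U_2&=-(2.688+1.993\eta+2.377\eta^2)\,\xi+(18.97+18.9\eta)\,\xi^2,\\
W_2/U_2&=(14.37+18.4\eta)\,\xi^2-215(2)\,\xi^3,\\
U_2^{(5)}/U_2&=-109.8(2)\,\xi^3.
\end{aligned}\tag{10}$$

The $\xi^3$ terms follow by applying Eq. (7) to the spinless results of Ref. [6]. The single term $-2.688\xi$ is the prediction used in Refs. [8,11]. The terms omitted from $V_2$ have relative orders $\eta^3$, $\eta^2\xi$ and $\xi^2$. The last contains a logarithm and depends on short-range three-body physics [6].

Anisotropy can be bounded directly. For a harmonic well with frequencies $\omega_{1,2,3}$ and arithmetic mean $\omega$, we prove

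$$1\le\frac{\beta}{\beta_0}\le\frac\omega3\sum_{i=1}^3\frac1{\omega_i}, \tag{11}$$

where $\beta_0=1.3442$ is the isotropic value. At fixed $\xi$, anisotropy can only strengthen the leading three-body term. If all three lattice depths lie within $10\%$ of a common value, the change is below $0.3\%$. Such an imbalance cannot explain a discrepancy of order $10\%$.

***Comparison with experiment—*** Reference [11] reports $U_2=76(1)$ Hz and $V_2=-4.8(6)$ Hz for one data set, so $V_2/U_2=-0.063(8)$. Using $y=0.035$, we infer $u_L\approx28E_R$, $\eta\approx0.189$ and $\xi\approx0.0268$ (see SM).

The earlier formula gives $V_2/U_2=-0.072$. Anharmonicity adds $17\%$ to its magnitude, finite $y$ adds $2\%$, and third-order processes remove $23\%$. The approximate success of that formula therefore rests on a cancellation.

Equations (8)–(10) give $V_2\approx-5.25$ Hz, $W_2\approx0.7$ Hz and $U_2^{(5)}\approx-0.16$ Hz. The last two values are rough, since the retained corrections to $W_2$ are about $30\%$. A three-body model fitted to filling $n$ returns the apparent strength $3(\tilde U_n-U_2)/(n-2)=V_2+(n-3)W_2/4+\cdots$. The predictions are:

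| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\nu_n$ (Hz) | 228 | 371 | 508 | 640 | 766 | 887 | 1004 |
| apparent $-V_2/U_2$ | – | 0.069 | 0.067 | 0.065 | 0.063 | 0.061 | 0.060 |

The fit in Ref. [11] draws on the higher fillings, where our values agree with it. Its uncertainty does not yet exclude the earlier formula.

The predicted lines are more than 110 Hz apart, compared with the reported resolution of 15 Hz. They also provide a test for interactions beyond three bodies. The combination $\tilde U_2-2\tilde U_5+\tilde U_8$ vanishes in every three-body model, whereas we predict about 0.8 Hz. Detecting it at three standard deviations requires line centers accurate to about 0.6 Hz. Differences in well depth between Mott shells must also be calibrated.

***Conclusion—*** A finite phase cycle isolates one spin-mixing line per filling and determines the spin-exchange interaction at each body order. The accompanying theory supplies the spin-dependent four-body terms and the anharmonic and third-order corrections to $V_2$. It shows that three-body fits at high filling underestimate $|V_2|$ by about $10\%$ in sodium. Equations (4)–(6) and (8) hold for either sign and any relative size of $U_2$, so they apply to other spin-1 species as well.

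---

# Supplemental Materials

## I. Details of the sequence

A residual $q$ shifts the level with spin $S$ and projection $M$ by $q(n-\langle\hat n_0\rangle)$ at first order. The standard matrix element is

$$\langle\hat n_0\rangle=\frac n3+\frac{2n+3}{3}\,\frac{S(S+1)-3M^2}{(2S-1)(2S+3)}.$$

The line $\nu_n$ splits into components weighted by the $M$ distribution of the $S=n-2$ part of $|x'\rangle$. That part is stretched along $x$, so $\langle M^2\rangle=(n-2)/2$. The averaged matrix elements are $n/2\pm1/(2n-1)$ for $S=n$ and $S=n-2$, respectively. The mean line shift is therefore $-2q/(2n-1)$.

## II. Details of the calculation

### A. Third-order Hamiltonian

We use oscillator units, with all couplings in units of $\hbar\omega$. Let $\phi$ be the ground orbital, and define

$$I=\int\phi^4,\qquad D=\phi^2/I,\qquad d_{12}=\delta(\mathbf r_1-\mathbf r_2)/I.$$

Brackets average each coordinate over $\phi^2$. After $\phi$ is factored out, the one-body excitation energy is the operator $\mathcal L=-\frac12\nabla^2-\nabla\ln\phi\cdot\nabla$. Define functions of zero mean by

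$$(\mathcal L_1+\mathcal L_2)\Psi_{12}=d_{12}-1,\qquad \mathcal L\psi=D-1.$$

Averaging $\Psi_{12}$ over $\mathbf r_2$ gives $\psi(\mathbf r_1)$. Let $\Psi^{\rm reg}$ be the finite part of $\Psi$ at contact. The six coefficients are

$$\begin{gathered}
\beta=6\langle D\psi\rangle,\quad N_1=\langle\psi^2\rangle,\quad N_2=\langle\Psi^2\rangle,\quad B=\langle D\psi^2\rangle,\\
T=\langle D_2\Psi_{12}^2\rangle,\quad C=\langle D\psi\Psi^{\rm reg}\rangle-\langle D\psi\rangle\langle D\Psi^{\rm reg}\rangle.
\end{gathered}\tag{S1}$$

The interaction is $\sum_ag_ad_a$, where $a$ labels a pair and $g_a$ acts on its spins. Hermitian degenerate perturbation theory gives, between symmetric spin states,

$$\begin{aligned}
\hat H={}&\sum_ag_a-\sum_{a,c}\langle d_a\Psi_c\rangle g_ag_c\\
&+\sum_{a,b,c}\Big[\langle\Psi_ad_b\Psi_c\rangle g_ag_bg_c-\tfrac12\langle\Psi_a\Psi_c\rangle\{g_ag_c,g_b\}\Big].
\end{aligned}\tag{S2}$$

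The Fermi pseudopotential replaces $\Psi$ by $\Psi^{\rm reg}$ when it is evaluated at contact. The spatial diagrams are those of Ref. [5], but their spin factors no longer commute.

We eliminate $g_a$ in favor of the physical pair energy

$$\hat u_a=u-U_2\Pi_a=g_a-\langle D\Psi^{\rm reg}\rangle g_a^2+\cdots.$$

Here $u=U_0+U_2$, and $\Pi_a$ is three times the singlet projector. The pair spin-1 channel does not act at contact. This substitution produces the subtraction in $C$.

Disconnected sequences drop out. Either one $\Psi$ is isolated and averages to zero, or $b$ is isolated and the two third-order terms cancel. The connected spatial factors are as follows.

- The factor $\langle\Psi_a\Psi_c\rangle$ is $N_2$, $N_1$ or $0$ when $a$ and $c$ share two, one or no atoms.
- On three atoms, $\langle\Psi_ad_b\Psi_c\rangle$ contributes $T$ if $b\ne a,c$, and $C$ otherwise.
- On four atoms it is $B$, unless the pairs form a chain with $b$ at one end. It is then $\langle\psi_1\Psi_{12}D_2\rangle=N_1+B/2$.

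The last identity follows by averaging $\Psi_{12}(\mathcal L_1+\mathcal L_2)\psi_1\psi_2$ in two ways. Acting to the left gives $B$. Acting to the right gives $2\langle\psi_1\Psi_{12}D_2\rangle-2N_1$.

In the Cartesian spin basis, $\Pi_{12}$ has elements $\delta_{\alpha_1\alpha_2}\delta_{\alpha_1'\alpha_2'}$. Contracting indices gives the rules of the Brauer algebra, including $\Pi_a^2=3\Pi_a$. Between symmetric states, a product whose consecutive factors share exactly one atom reduces to $\hat e_1$. Both $\Pi_{12}\Pi_{34}$ and $\Pi_{23}\Pi_{12}\Pi_{34}$ reduce to $\hat e_2$.

The second-order term for each triple is therefore $-\beta[u^2+(U_0^2-u^2)\hat e_1]$. At third order, put $\Theta=u^3+(U_0^3-u^3)\hat e_1$. The table lists all connected products, with weights summed over relabelings and reversal.

| Product | Reduces to | Total weight |
|---|---|---|
| $\hat u_{12}\hat u_{23}\hat u_{13}$ | $\Theta$ | $6T-6N_1$ |
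| $\hat u_{12}\hat u_{23}\hat u_{12}$ | $\Theta+2uU_2^2\hat e_1$ | $6T-6N_1$ |
| $\hat u_{12}^2\hat u_{23}$ | $\Theta+2U_0U_2^2\hat e_1$ | $12C-6N_2-6N_1$ |
| $\hat u_{12}\hat u_{13}\hat u_{14}$ | $\Theta$ | $24B-24N_1$ |
| $\hat u_{12}\hat u_{23}\hat u_{34}$ | $\Theta+uU_2^2(\hat e_2-\hat e_1)$ | $24B-24N_1$ |
| $\hat u_{23}\hat u_{12}\hat u_{34}$ | $\Theta+U_0U_2^2(\hat e_2-\hat e_1)$ | $24B+24N_1$ |

Adding the rows and using $\hat e_1=1-\hat X$ gives Eq. (8). The remaining coefficients are

$$V_0/U_0=-\beta\xi+(\gamma_3+y\Gamma)\xi^2,\qquad W_0=\gamma_4\xi^2U_0-W_4.$$

### B. Overlaps in a sinusoidal well

Along one axis, the potential is

$$\frac{\sin^2(\sqrt\eta\,z)}{2\eta}=\frac{z^2}2-\frac{\eta z^4}6+\frac{\eta^2z^6}{45}+\cdots.$$

Our expansions are asymptotic and omit exponentially small tunneling terms. Write $j^{\underline k}=j(j-1)\cdots(j-k+1)$. The Mathieu expansion [18] gives the excitation energies

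$$\Delta_{2j}=2j-\eta\big(j^{\underline2}+\tfrac32j\big)-\eta^2\big(\tfrac12j^{\underline3}+\tfrac{15}8j^{\underline2}+\tfrac{17}{16}j\big). \tag{S3}$$

We also need $K_{mn}=\int\phi_m\phi_n\phi_0^2/\int\phi_0^4$. Harmonic four-orbital overlaps, weighted by $\prod_i\zeta_i^{m_i}/\sqrt{m_i!}$, have the generating function

$$\mathcal K=\exp\Big[\tfrac14\big(\textstyle\sum_i\zeta_i\big)^2-\tfrac12\sum_i\zeta_i^2\Big].$$

A normal-ordered perturbation $:\!(\hat b+\hat b^\dagger)^r\!:$, with $\hat b$ the oscillator lowering operator, changes it at first order by

$$\delta_r\mathcal K=\sum_{i=1}^4\sum_{k\ne r/2}\binom rk\frac{\zeta_i^k\partial_i^{r-k}}{2k-r}\mathcal K.$$

Setting the unused $\zeta_i$ to zero and dropping constants gives

$$\begin{aligned}
\delta_4\ln\mathcal K&=-\tfrac9{16}(\zeta_1^2-\zeta_2^2)^2-\tfrac34(\zeta_1^2+\zeta_2^2)+3\zeta_1\zeta_2,\\
\delta_6\ln\mathcal K&=\tfrac{55}{64}\zeta_1^6+\tfrac54\zeta_1^4-\tfrac{75}{16}\zeta_1^2.
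\end{aligned}$$

Quadratic perturbations leave $K_{mn}$ unchanged. Thus $z^4$ acts as $\delta_4/4$, and $z^6$ acts as $(\delta_6+15\delta_4)/8$. Comparing coefficients gives

$$K_{mn}=K_{mn}^{(0)}\Big\{1+\frac\eta{32}\Big[3(m-n)^2-8(m+n)+\frac{8mn}{m+n-1}\Big]+O(\eta^2)\Big\}. \tag{S4}$$

For the second order, compare with the Pöschl–Teller well $\eta^{-1}\tanh^2\tau$, where $\tau=\sqrt{\eta/2}\,z$. The sinusoidal well differs from it by $-\eta^2z^6/40+O(\eta^3)$.

Its even eigenfunctions are $\mathrm{sech}^\kappa\tau\;{}_2F_1(-j,j-\kappa;\frac12;-\sinh^2\tau)$, with $\kappa(\kappa+1)=4/\eta^2$. Beta integrals, the Chu–Vandermonde sum and the Jacobi norm give

$$K_{0,2j}^2=p_j\Big(1-\frac{2j}\kappa\Big)\prod_{i=0}^{j-1}\frac{(\kappa+i)^2(\kappa-i)}{(\kappa-\frac{i+1}2)^2(\kappa-i-\frac12)},\qquad p_j=\binom{2j}j16^{-j}.$$

The $\eta^2$ coefficient of its logarithm is $-\frac1{16}j^{\underline3}-\frac9{32}j^{\underline2}-\frac{15}{32}j$. The sextic difference adds $\frac{11}{32}j^{\underline3}+\frac{23}{32}j^{\underline2}-\frac{51}{128}j$. For the sinusoidal well, therefore,

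$$\ln\frac{K_{0,2j}^2}{p_j}=\eta\big(\tfrac34j^{\underline2}-\tfrac14j\big)+\eta^2\big(\tfrac9{32}j^{\underline3}+\tfrac7{16}j^{\underline2}-\tfrac{111}{128}j\big). \tag{S5}$$

As a check, completeness requires $\sum_jK_{0,2j}^2=\int\phi_0^6/(\int\phi_0^4)^2$. Both sides expand as $\frac2{\sqrt3}\big(1+\frac\eta{48}+\frac{35\eta^2}{1536}\big)$.

### C. Determination of $\beta$, $N_1$ and $B$

In three dimensions, overlaps multiply and excitation energies add. Sums over excited orbitals give

$$\beta=6\sum_{\mathbf m}\frac{K_{0\mathbf m}^2}{\Delta_{\mathbf m}},\qquad N_1=\sum_{\mathbf m}\frac{K_{0\mathbf m}^2}{\Delta_{\mathbf m}^2},\qquad B=\sum_{\mathbf m,\mathbf n}\frac{K_{0\mathbf m}K_{\mathbf{mn}}K_{\mathbf n0}}{\Delta_{\mathbf m}\Delta_{\mathbf n}}.$$

The generating function of $p_j$ is $(1-\mu/4)^{-1/2}$. At fixed $J=j_1+j_2+j_3$, the weights $p_{j_1}p_{j_2}p_{j_3}$ therefore sum to $P_J=(2J+1)p_J$. Differentiating the generating function gives the weighted averages

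$$\sum_ij_i^{\underline2}\to\tfrac35J^{\underline2},\qquad \sum_ij_i^{\underline3}\to\tfrac37J^{\underline3},\qquad \Big(\sum_ij_i^{\underline2}\Big)^2\to\tfrac{41}{105}J^{\underline4}+\tfrac{12}7J^{\underline3}+\tfrac65J^{\underline2}.$$

For $B$, the corresponding generating function is $(1-\mu/4-\mu'/4)^{-1/2}$. Inserting Eqs. (S3)–(S5) yields

$$\begin{aligned}
\beta&=3\sum_{J\ge1}\frac{P_J}J\Big[1+\eta\frac{9J^2-8J+9}{20}\\
&\qquad+\eta^2\frac{369J^4-75J^3+1261J^2-\frac{9471}4J+1145-96/J}{3360}\Big],\\
N_1&=\sum_{J\ge1}\frac{P_J}{4J^2}\Big[1+\eta\frac{9J^2-2J+18}{20}\Big]=0.10221+0.14149\eta,\\
B&=\sum_{j,k\ge1}\frac{P_J}{4jk}\binom Jj\Big[1+\eta\Big(\frac{9J^2-27jk-8J+18}{20}+\frac{jk}{2J+1}\Big)\Big]\\
&=0.10060+0.13225\eta,
\end{aligned}$$

with $J=j+k$ in the last sum. These series converge geometrically and give $\beta$ and $\gamma_4$ in Eq. (9). The leading term is $\beta_0=4\sqrt3-6+6\ln(8-4\sqrt3)$, as in Ref. [1]. The coefficient of $\eta$ is $\frac9{20}\beta_0+\frac65-\frac{7\sqrt3}{15}$.

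In an anisotropic harmonic well, the overlaps are unchanged, so

$$\beta=3\omega\sum_{\mathbf j\ne0}\frac{p_{j_1}p_{j_2}p_{j_3}}{\mathbf j\cdot\boldsymbol\omega}.$$

By convexity, the average of $1/(\mathbf j\cdot\boldsymbol\omega)$ over permutations of $\mathbf j$ is at least $1/(J\omega)$. Convexity also gives $1/(\mathbf j\cdot\boldsymbol\omega)\le J^{-2}\sum_ij_i/\omega_i$. Averaging this bound over permutations completes the proof of Eq. (11).

### D. Published inputs

Let $\alpha$ be the scattering length in oscillator units. For an isotropic harmonic well, Refs. [5,6] give

$$\begin{aligned}
\mathcal U_2&=0.79788\alpha+0.19535\alpha^2+\cdots,& \mathcal U_3&=-0.85576\alpha^2+2.7921(1)\alpha^3+\cdots,\\
\mathcal U_4&=2.43317\alpha^3-20.0(2)\alpha^4+\cdots,& \mathcal U_5&=-11.12(2)\alpha^4+\cdots.
\end{aligned}$$

Eliminating $\alpha$ in favor of $\xi=\mathcal U_2$ gives

$$\mathcal U_3=-1.3442\xi^2+6.322\xi^3,\qquad \mathcal U_4=4.790\xi^3-53.8\xi^4,\qquad \mathcal U_5=-27.44\xi^4.$$

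The value $4.790$ agrees with our independent result $72B-24N_1$. The value $6.322$, together with $N_2$ below, fixes the harmonic value $T=1.1122$. The quartic terms enter Eq. (10) through Eq. (7).

### E. Determination of $N_2$, $T$ and $C$

At first order in $\eta$, only the rotational average of the quartic potential contributes. We may therefore use

$$\phi^2\propto\exp[-(1-\eta/4)r^2+\epsilon r^4],\qquad \epsilon=\eta/20. \tag{S6}$$

The quadratic correction rescales the frequency and multiplies each coefficient by $1+\eta/2$. It remains to find the terms linear in $\epsilon$.

Put $\mathbf r=(\mathbf r_1-\mathbf r_2)/\sqrt2$, $\mathbf R=(\mathbf r_1+\mathbf r_2)/\sqrt2$, $s=r^2$ and $\theta=r\partial_r$. In terms of the Laguerre polynomials $\ell_J=L_J^{1/2}(s)$, the harmonic pair function and two auxiliary functions are

$$\Psi=\sum_{J\ge1}\frac{\ell_J}{2J},\qquad G=-\sum_{J\ge0}\frac{\ell_J}{2J+2},\qquad Q=-\sum_{J\ge0}\frac{\ell_J}{(2J+2)^2}.$$

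For $r>0$ they obey

$$\theta\Psi=G-1,\qquad \theta G=(2s-1)G+1,\qquad \theta Q=(2s-1)Q-\Psi-G. \tag{S7}$$

The perturbation multiplies $I$ by $1-45\epsilon/8$. The correction $\epsilon\Psi^{(1)}$ therefore satisfies

$$(\mathcal L_1+\mathcal L_2)\Psi^{(1)}=\big[s+R^2+2(\mathbf R\cdot\hat{\mathbf r})^2\big]\theta\Psi+\tfrac{45}8d_{12}.$$

Substitution using Eq. (S7) verifies the solution

$$\begin{aligned}
\Psi^{(1)}={}&\tfrac92\Psi-\big(\tfrac s4+\tfrac98\big)G-\tfrac s2+\tfrac{27}8+\tfrac53\big(R^2-\tfrac32\big)\big(Q-\tfrac12\big)\\
&+\big[(\mathbf R\cdot\hat{\mathbf r})^2-\tfrac13R^2\big]\big[2Q+3G-1-\tfrac3s(Q+\Psi+G)\big].
\end{aligned}\tag{S8}$$

The additive constant keeps the mean zero in the perturbed measure.

*The coefficient $C$.* The harmonic $\Psi^{\rm reg}$ is constant, so $C$ vanishes at $\eta=0$. The second line of Eq. (S8) vanishes at contact, and $Q(0)=-\ln2$. The position-dependent part of $\Psi^{\rm reg}$ is thus $-\frac{10}3\epsilon(\frac12+\ln2)r_1^2$. Using $\langle D\psi\,(r_1^2-\frac34)\rangle=-\frac14\sum_{J\ge1}P_J$, we obtain

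$$C=\frac\eta{24}\Big(\frac12+\ln2\Big)\Big(\frac8{3\sqrt3}-1\Big)=0.0268\eta.$$

*The coefficient $N_2$.* Laguerre orthogonality gives the harmonic values $N_2=\frac{\pi^2}{24}+\ln2-\frac12\ln^22$ and $\langle G^2\rangle=\ln2$. We include the change of measure, average Eq. (S8) over $\mathbf R$, and integrate by parts with Eq. (S7):

$$\partial_\epsilon N_2=\Big\langle\big(\tfrac{s^2}2+\tfrac{5s}2+\tfrac{27}8\big)\Psi^2-\big(\tfrac s2+\tfrac94\big)\Psi G-s\Psi\Big\rangle=9N_2+\tfrac34(1-\ln2).$$

Hence $N_2=0.8642+0.8325\eta$.

*The coefficient $T$.* Denote averages with the extra weight $D_2$ by $\langle\cdot\rangle_*$. In this measure, $\mathbf r$ has density proportional to $e^{-4s/3}$. At fixed $\mathbf r$, the vector $\mathbf R$ is Gaussian with mean $\mathbf r/3$ and variance $1/3$ per component. Averaging over $\mathbf R$ gives

$$\begin{aligned}
\partial_\epsilon T=\Big\langle&\big(\tfrac89s^2+\tfrac{20}9s+\tfrac{301}{72}\big)\Psi^2+\big(\tfrac23s-\tfrac{19}9\big)\Psi Q\\
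&-\big(\tfrac s{18}+\tfrac{97}{36}\big)\Psi G+\big(\tfrac{91}{12}-\tfrac43s\big)\Psi\Big\rangle_*.
\end{aligned}$$

Integration by parts reads $\langle\theta f\rangle_*=\langle(\frac83s-3)f\rangle_*$. Applying it to $f=\Psi,\Psi^2,s\Psi^2,\Psi G,\Psi Q$ removes all powers of $s$:

$$\partial_\epsilon T=\tfrac{68}9T+\tfrac34+\Big\langle\tfrac{19}{18}\Psi G+\tfrac{11}{12}G^2-\tfrac19\Psi Q+GQ+\tfrac{10}3\Psi-\tfrac53G-Q\Big\rangle_*. \tag{S9}$$

The remaining averages follow from the Gaussian integral

$$\sum_{J,K}\langle\ell_J\ell_K\rangle_*\,\mu^J\mu'^K=8(4-\mu-\mu'-2\mu\mu')^{-3/2}.$$

Define $k_p(\mu)=[(3-3\mu)^{-p/2}-(4-\mu)^{-p/2}]/(1+2\mu)$. Then

$$\begin{aligned}
\langle\Psi\rangle_*&=\beta_0/6,\qquad \langle G\rangle_*=4-8/\sqrt3,\\
\langle Q\rangle_*&=-\sum_{J\ge0}\frac{P_J}{(2J+2)^2}=-0.27735,\\
\langle G^2\rangle_*&=4\int_0^1k_1\,d\mu=0.99878,\\
\langle\Psi G\rangle_*&=-4\int_0^1\frac{k_1(\mu)-k_1(0)}\mu\,d\mu=-0.92660,\\
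\langle GQ\rangle_*&=-2\int_0^1k_1\ln\mu\,d\mu=0.22606.
\end{aligned}$$

Finally, $g(\mu)=\sum_J\langle\Psi\ell_J\rangle_*\mu^J$ satisfies $(4-\mu)g'-\frac32g=36k_3$. Integrating this equation against $\ln\mu$ gives

$$\langle\Psi Q\rangle_*=\tfrac8{\sqrt3}\ln2-4T+\langle Q+2GQ-\Psi G\rangle_*=-0.1459.$$

Equation (S9) now gives $\partial_\epsilon T=11.389$, so $T=1.1122+1.1255\eta$. Together with $C$, $N_1$ and $N_2$, this yields $\gamma_3$ in Eq. (9).

### F. Lattice depth used in the comparison

Equation (S6) gives

$$hU_0\simeq\sqrt{8/\pi}\;k_L\bar a\,E_R\,\eta^{-3/2}\big(1-\tfrac{21}{32}\eta\big),$$

where $k_L$ is the lattice wave number and $\bar a$ is the spin-independent scattering length. For sodium at 1064 nm, $\bar a\approx2.8$ nm and $E_R/h=7.67$ kHz. The value $U_0=U_2/y=2.17$ kHz then corresponds to $u_L\approx28E_R$.
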